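\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{\mathbb R}
\def\X{\mathcal X}
\def\div{\operatorname{div}}
\def\dx{\,dx}
\def\dt{\,dt}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Regularity of the Born--Infeld minimizer]{A short proof of the regularity of the electrostatic Born--Infeld minimizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haarala proved that the minimizer of the electrostatic Born--Infeld energy
\begin{equation*}
\int_{\R^n}1-\sqrt{1-|Dv|^2}\dx-\langle\rho,v\rangle
\end{equation*}
has slope bounded away from $1$, solves the Euler--Lagrange equation and lies in $C^{1,\alpha}(\R^n)$, whenever the admissible charge $\rho$ belongs to $L^p(\R^n)$ with $p>n\geq3$. We give a short proof of this theorem. The bound on the slope comes from comparing the minimizer with its own translates. It needs no approximating problem, no second derivatives and no elliptic regularity theory.
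\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}

The graph of a function $u:\R^n\to\R$ can be viewed as a hypersurface in the Lorentz--Minkowski space, which is $\R^n\times\R$ with the metric $|dx|^2-dt^2$. As in \cite{BS}, we call $u$ \emph{weakly spacelike} if it is $1$-Lipschitz, and \emph{strictly spacelike} if it is of class $C^1$ and $|Du|<1$ everywhere. Prescribing the mean curvature of a strictly spacelike graph amounts to solving
\begin{equation}\label{eq:main}
-\div\Big(\frac{Du}{\sqrt{1-|Du|^2}}\Big)=\rho .
\end{equation}
The direct method produces a weakly spacelike candidate for a solution, and the difficulty is to keep its slope away from $1$. Bartnik and Simon \cite{BS} overcame it for the Dirichlet problem with bounded $\rho$, when the boundary values have a strictly spacelike extension.

In the electrodynamics of Born and Infeld \cite{BoIn}, the same equation relates the electrostatic potential $u$ to the charge density $\rho$. Here the natural domain is the whole space, and we use the setting of Bonheure, d'Avenia and Pomponio \cite{BdAP}. Let $n\geq3$, let $D_0^{1,2}(\R^n)$ be the completion of $C_c^\infty(\R^n)$ in the norm $\Vert Dv\Vert_2$, and put
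\begin{equation*}
\X:=\big\{v\in D_0^{1,2}(\R^n):\Vert Dv\Vert_\infty\leq1\big\}.
\end{equation*}
An element $\rho$ of $\X^*$ is a linear functional that is continuous on $\X$. Its size is measured by
\begin{equation}\label{eq:norm}
\Vert\rho\Vert_{\X^*}:=\sup\big\{\langle\rho,v\rangle:v\in\X,\ \Vert Dv\Vert_2\leq1\big\}<\infty .
\end{equation}
Only an upper bound for \eqref{eq:norm} will be used, so the norm in the dual of $D_0^{1,2}(\R^n)$, when finite, may replace it throughout. We write $\rho\in\X^*\cap L^p(\R^n)$ if, on compactly supported Lipschitz functions, $\rho$ acts by integration against a function in $L^p(\R^n)$. By \cite[Proposition 2.3]{BdAP}, the energy
\begin{equation}\label{eq:energy}
I_\rho(v):=\int_{\R^n}1-\sqrt{1-|Dv|^2}\dx-\langle\rho,v\rangle
\end{equation}
has exactly one minimizer in $\X$ for each $\rho\in\X^*$.

The minimizer was shown to solve \eqref{eq:main} for radial or locally bounded charges in \cite{BdAP}. Bonheure and Iacopetti \cite{BI1} treated charges that are small in $L^p(\R^n)\cap L^m(\R^n)$, where $p>2n$ and $1\leq m\leq\frac{2n}{n+2}$. Haarala then obtained the following result, of which we give a new proof.

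\begin{theorem}[{\cite[Theorem 1.3]{H}}]\label{th:main}
Suppose that $p>n\geq3$ and $\rho\in\X^*\cap L^p(\R^n)$, and let $u$ minimize \eqref{eq:energy} in $\X$. Then
\begin{equation*}
\Vert Du\Vert_\infty\leq1-\theta
\end{equation*}
with $\theta=\theta(n,p,\Vert\rho\Vert_{\X^*},\Vert\rho\Vert_p)>0$, and $u$ solves \eqref{eq:main} weakly in $\R^n$. Furthermore, $u\in C^{1,\alpha}(\R^n)$ and
\begin{equation*}
\Vert u\Vert_{C^{1,\alpha}(\R^n)}\leq C
\end{equation*}
with $\alpha=\alpha(n,p,\theta)\in(0,1)$ and $C=C(n,p,\Vert\rho\Vert_{\X^*},\Vert\rho\Vert_p)$.
\end{theorem}

The proof in \cite{H} concerns the function $\nu=(1-|Du|^2)^{-1/2}$ of a classical solution. A local Moser iteration bounds $\nu$ in terms of its $L^p$ norm, and a second, global estimate controls that norm. Classical solutions are then constructed for smooth charges by a fixed point argument, which rests on Calder\'on--Zygmund, Schauder and decay estimates. General charges are reached by approximation.

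For $\rho\in L^p(\R^n)\cap L^m(\R^n)$ with $p>n$ and $m$ as above, Bonheure and Iacopetti \cite{BI2} gave another proof of strict spacelikeness and showed that $u\in W^{2,p}_{loc}(\R^n)$. They smooth the charge and combine Haarala's local estimate with a monotonicity formula on Lorentz balls. Rougher charges are studied by Byeon, Ikoma, Malchiodi and Mari \cite{BIMM} and by De Filippis and Mingione \cite{DM}. The latter authors bound $\nu$ for charges in the endpoint Lorentz space $L(n,1)$, using monotonicity formulas and a potential theoretic De Giorgi iteration (see \cite[Section 1.4]{DM}). We do not reprove these further results.

Our proof deals with the minimizer itself, and with a single directional derivative $\partial_eu$ instead of $\nu$. Its core is the inequality
\begin{equation}\label{eq:core}
\int_{\R^n}(\partial_eu-k)_+\dx\leq2(1-k^2)\Vert\rho\Vert_p\,\big|\{\partial_eu\geq k\}\big|^{1+\frac1n-\frac1p},\qquad 0<k<1 .
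\end{equation}
To obtain it, we replace both $u$ and $u(\cdot+he)-kh$ by their average wherever the second function exceeds the first. Averaging respects the constraint $|Dv|\leq1$, so this comparison is legitimate before any regularity is known. The factor $1-k^2$ in \eqref{eq:core} is comparable to the distance from $k$ to the critical slope $1$. Because of it, a level set iteration that starts at a level $1-2\theta$ close enough to $1$ ends by the level $1-\theta$.

Several of the ingredients are borrowed. Comparison with translates is the classical device of the Hilbert--Haar theory (see \cite{S1}), and the iteration is that of De Giorgi and Stampacchia (see \cite[Lemme 4.1]{S2}). Level sets of directional derivatives are a familiar tool for degenerate and gradient constrained problems; see for instance \cite{DS}. Direct competitors and quantitative convexity of the Born--Infeld integrand are used in \cite{DM} to extend the anti-peeling theorem of \cite{BS}. What is new here, to our knowledge, is inequality \eqref{eq:core} and its derivation from minimality alone.

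Section \ref{section:prelim} contains a convexity inequality and the two textbook results that we quote. The bound on the slope is proved in Section \ref{section:estimate}. The equation and the H\"older estimate follow in Section \ref{section:proof}.

\section{Preliminaries and notation}\label{section:prelim}

\subsection*{Notation}
We write $\Vert\cdot\Vert_{p,\Omega}$ for the norm of $L^p(\Omega)$ and $[\,\cdot\,]_{\alpha,\Omega}$ for the $\alpha$-H\"older seminorm on $\Omega$, omitting $\Omega$ when it is $\R^n$. The norm of $C^{1,\alpha}(\R^n)$ is $\Vert v\Vert_\infty+\Vert Dv\Vert_\infty+\sum_i[\partial_iv]_\alpha$. Elements of $\X$ are identified with their $1$-Lipschitz representatives.

Given a unit vector $e\in\R^n$ and $h>0$, we set
\begin{equation*}
f_h(x):=f(x+he),\qquad \bar f_h(x):=\int_0^1f(x+the)\dt .
\end{equation*}
Let $f\in L^p(\R^n)$. Then $\Vert\bar f_h\Vert_p\leq\Vert f\Vert_p$. If $\varphi$ is Lipschitz with compact support, a change of variables and Fubini's theorem give
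\begin{equation}\label{eq:parts}
\int_{\R^n}(f_h-f)\varphi\dx=\int_{\R^n}f(x)\big(\varphi(x-he)-\varphi(x)\big)\dx=-h\int_{\R^n}\bar f_h\,\partial_e\varphi\dx .
\end{equation}

\subsection*{Convexity of the Lagrangian}
Let $F(\xi):=1-\sqrt{1-|\xi|^2}$ for $|\xi|\leq1$. The graph of $F$ is a hemisphere, so its convexity can be read off from the parallelogram law.

\begin{lemma}\label{lm:convexity}
Let $|\xi|\leq1$, $|\eta|\leq1$ and $|e|=1$. Put $m:=\frac12(\xi+\eta)$ and
\begin{equation*}
G:=F(\xi)+F(\eta)-2F(m),\qquad \sigma:=\sqrt{1-(m\cdot e)^2}.
\end{equation*}
Then $0\leq G\leq2$, and
\begin{equation*}
|\xi-\eta|^2\leq4\sigma G,\qquad |(\xi-\eta)\cdot e|^2\leq4\sigma^3G .
\end{equation*}
\end{lemma}

\begin{proof}
The bounds on $G$ hold because $F$ is convex and $0\leq F\leq1$. Let $a=\sqrt{1-|\xi|^2}$, $b=\sqrt{1-|\eta|^2}$ and $c=\sqrt{1-|m|^2}$. Then $G=2c-a-b$, so $a+b\leq2c\leq2\sigma$. The unit vectors $P=(\xi,a)$ and $Q=(\eta,b)$ of $\R^{n+1}$ therefore satisfy
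\begin{equation*}
|P-Q|^2=4-|P+Q|^2=4c^2-(a+b)^2=(2c+a+b)\,G\leq4\sigma G .
\end{equation*}
This contains the first inequality.

For the second, let $R=\frac12(P+Q)$, $\hat e=(e,0)$ and $\tau=R\cdot\hat e=m\cdot e$. Since $|R|\leq1$, we have $|\hat e-\tau R|^2=1-2\tau^2+\tau^2|R|^2\leq\sigma^2$. Since $R$ is orthogonal to $P-Q$,
\begin{equation*}
|(\xi-\eta)\cdot e|^2=|(P-Q)\cdot(\hat e-\tau R)|^2\leq\sigma^2|P-Q|^2\leq4\sigma^3G .\qedhere
\end{equation*}
\end{proof}

\subsection*{Two classical results}
The first is the Sobolev inequality (see \cite[Theorem 7.10]{GT} and its proof): for compactly supported Lipschitz functions $w$,
\begin{equation}\label{eq:sobolev}
\Vert w\Vert_{\frac n{n-1}}\leq\Vert Dw\Vert_1 .
\end{equation}
We also use its version $\Vert v\Vert_{2^*}\leq C(n)\Vert Dv\Vert_2$ for $v\in D_0^{1,2}(\R^n)$, where $2^*=\frac{2n}{n-2}$.

The second is the De Giorgi--Nash theorem for linear uniformly elliptic equations. As in \cite{H}, it enters only after the slope has been bounded.

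\begin{theorem}[{\cite[Theorem 8.24]{GT}}]\label{th:DGN}
Let $B=B(x_0,2)$, $p>n$ and $f\in L^p(B;\R^n)$. Let $A$ be a measurable symmetric matrix field on $B$ with $I\leq A\leq\Lambda I$. Every weak solution $v\in W^{1,2}(B)$ of $\div(ADv)=\div f$ satisfies
\begin{equation*}
[v]_{\alpha,B(x_0,1)}\leq C\big(\Vert v\Vert_{2,B}+\Vert f\Vert_{p,B}\big),
\end{equation*}
where $\alpha\in(0,1)$ and $C$ depend only on $n$, $p$ and $\Lambda$.
\end{theorem}

\section{The derivative estimate}\label{section:estimate}

From now on $p$, $\rho$ and $u$ are as in Theorem \ref{th:main}, and
\begin{equation*}
\gamma:=\frac1n-\frac1p>0,\qquad M:=\max\big\{\Vert\rho\Vert_{\X^*},\Vert\rho\Vert_{\X^*}^2\big\}.
\end{equation*}
The goal of this section is the following explicit bound.

\begin{theorem}\label{th:derivative}
We have $\Vert Du\Vert_\infty\leq1-\theta$ for every $\theta\in(0,\frac14]$ such that
\begin{equation}\label{eq:theta}
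16\Vert\rho\Vert_p\big(8M\sqrt\theta\big)^\gamma\leq1-2^{-\gamma}.
\end{equation}
\end{theorem}

We begin with two known facts (compare \cite[Proposition 2.7 and Lemma 2.1]{BdAP}), and include their short proofs.

\begin{lemma}\label{lm:energy}
With the integrand read as $+\infty$ where $|Du|=1$, we have
\begin{equation*}
W:=\int_{\R^n}\frac{|Du|^2}{\sqrt{1-|Du|^2}}\dx\leq M .
\end{equation*}
\end{lemma}

\begin{proof}
For $0<t<1$, the inequality $I_\rho(u)\leq I_\rho(tu)$ says that
\begin{equation*}
\int_{\R^n}\frac{F(Du)-F(tDu)}{1-t}\dx\leq\langle\rho,u\rangle .
\end{equation*}
Letting $t\to1$, we get $W\leq\langle\rho,u\rangle<\infty$ from Fatou's lemma. As $\Vert Du\Vert_2^2\leq W$, the function $u/\max\{1,\sqrt W\}$ is admissible in \eqref{eq:norm}. Thus $W\leq\Vert\rho\Vert_{\X^*}\max\{1,\sqrt W\}$, which implies $W\leq M$.
\end{proof}

\begin{lemma}\label{lm:sup}
We have $\Vert u\Vert_\infty\leq C(n,M)$, and $u(x)\to0$ as $|x|\to\infty$.
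\end{lemma}

\begin{proof}
By the Sobolev inequality and Lemma \ref{lm:energy}, $\Vert u\Vert_{2^*}\leq C(n)\sqrt M$. If $|u(x)|\geq2r>0$, then $|u|\geq r$ on $B(x,r)$, and so
\begin{equation*}
|B(0,1)|\,r^{n+2^*}\leq\int_{B(x,r)}|u|^{2^*}\,dy .
\end{equation*}
This bounds $r$ in terms of $n$ and $M$. For fixed $r$ it also confines $x$ to a bounded set, because the right side tends to $0$ as $|x|\to\infty$.
\end{proof}

Fix a unit vector $e$. For $k>0$ let
\begin{equation*}
\mu(k):=\big|\{x\in\R^n:\partial_eu(x)\geq k\}\big|,
\end{equation*}
which is finite since $Du\in L^2(\R^n)$. We now prove \eqref{eq:core}.

\begin{theorem}\label{th:level}
For every $k\in(0,1)$,
\begin{equation*}
\int_{\R^n}(\partial_eu-k)_+\dx\leq2(1-k^2)\Vert\rho\Vert_p\,\mu(k)^{1+\gamma}.
\end{equation*}
\end{theorem}

\begin{proof}
\textit{Step 1: comparison with a translate.} For $h>0$ define
\begin{equation*}
z_h:=\frac{u_h-u}h,\qquad E_h:=\{z_h>k\},\qquad w:=(z_h-k)_+ .
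\end{equation*}
By Lemma \ref{lm:sup}, the set $E_h$ is bounded. Hence $w$ is a compactly supported Lipschitz function. Almost everywhere, $hDw=Du_h-Du$ in $E_h$ and $Dw=0$ outside $E_h$.

In $E_h$, the functions $u+\frac h2w$ and $u_h-\frac h2w$ both have gradient $m:=\frac12(Du+Du_h)$. Outside $E_h$ their gradients are $Du$ and $Du_h$, respectively. Thus both belong to $\X$. Since $u$ minimizes $I_\rho$, and its translate $u_h$ minimizes $I_{\rho_h}$, we obtain
\begin{align*}
\int_{E_h}F(Du)-F(m)\dx&\leq-\frac h2\int_{\R^n}\rho w\dx,\\
\int_{E_h}F(Du_h)-F(m)\dx&\leq\frac h2\int_{\R^n}\rho_hw\dx .
\end{align*}
On $E_h$, let $G_h$ and $\sigma_h$ be the quantities of Lemma \ref{lm:convexity} for $\xi=Du_h$ and $\eta=Du$. Extend both by zero to $\R^n$. We add the two inequalities and use \eqref{eq:parts} to get
\begin{equation}\label{eq:comparison}
\int_{\R^n}G_h\dx\leq-\frac{h^2}2\int_{\R^n}\bar\rho_h\,\partial_ew\dx .
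\end{equation}
Lemma \ref{lm:convexity} gives, almost everywhere,
\begin{equation}\label{eq:pointwise}
h|Dw|\leq2\sigma_h^{1/2}G_h^{1/2},\qquad h|\partial_ew|\leq2\sigma_h^{3/2}G_h^{1/2}.
\end{equation}
Define $q<\infty$ by $\frac1p+\frac1q=\frac12$. By \eqref{eq:comparison}, the second bound in \eqref{eq:pointwise} and H\"older's inequality,
\begin{equation*}
\Vert G_h^{1/2}\Vert_2^2\leq h\Vert\rho\Vert_p\Vert\sigma_h^{3/2}\Vert_q\Vert G_h^{1/2}\Vert_2 .
\end{equation*}
The left side is at most $2|E_h|<\infty$, so $\Vert G_h^{1/2}\Vert_2\leq h\Vert\rho\Vert_p\Vert\sigma_h^{3/2}\Vert_q$. Now \eqref{eq:sobolev} and the first bound in \eqref{eq:pointwise} yield
\begin{equation}\label{eq:discrete}
\Vert(z_h-k)_+\Vert_{\frac n{n-1}}\leq\frac2h\Vert\sigma_h^{1/2}\Vert_2\Vert G_h^{1/2}\Vert_2\leq2\Vert\rho\Vert_p\Vert\sigma_h^{1/2}\Vert_2\Vert\sigma_h^{3/2}\Vert_q .
\end{equation}

\textit{Step 2: the limit $h\to0$.} Translations are continuous in $L^2(\R^n)$, and $z_h=\int_0^1\partial_eu(\cdot+the)\dt$. Therefore $Du_h\to Du$ and $z_h\to\partial_eu$ in $L^2(\R^n)$. Choose a sequence $h\to0$ along which the $L^2$ errors are summable. Along it both limits hold almost everywhere, and $g:=\sup_h|z_h|$ belongs to $L^2(\R^n)$.

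Almost every point with $\partial_eu<k$ eventually lies outside $E_h$, so $\sigma_h\to0$ there. At almost every point with $\partial_eu\geq k$ we have $m\cdot e\to\partial_eu$, so $\limsup\sigma_h\leq\sqrt{1-k^2}$ there. Moreover, $0\leq\sigma_h\leq1$, and every $\sigma_h$ vanishes outside the set $\{g>k\}$, which has finite measure. The reverse Fatou lemma thus gives
\begin{equation*}
\limsup\Vert\sigma_h^{1/2}\Vert_2\leq(1-k^2)^{\frac14}\mu(k)^{\frac12},\qquad
\limsup\Vert\sigma_h^{3/2}\Vert_q\leq(1-k^2)^{\frac34}\mu(k)^{\frac12-\frac1p}.
\end{equation*}
Applying Fatou's lemma to the left side of \eqref{eq:discrete}, we arrive at
\begin{equation*}
\Vert(\partial_eu-k)_+\Vert_{\frac n{n-1}}\leq2(1-k^2)\Vert\rho\Vert_p\,\mu(k)^{1-\frac1p}.
\end{equation*}
The claim follows, since $\Vert(\partial_eu-k)_+\Vert_1\leq\mu(k)^{\frac1n}\Vert(\partial_eu-k)_+\Vert_{\frac n{n-1}}$ by H\"older's inequality.
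\end{proof}

\begin{proof}[Proof of Theorem \ref{th:derivative}]
Put $V:=8M\sqrt\theta$ and $k_j:=1-\theta-2^{-j\gamma}\theta$ for $j\geq0$. These levels increase from $1-2\theta\geq\frac12$ to $1-\theta$, and they satisfy $1-k_j^2\leq4\theta$. We show by induction that
\begin{equation}\label{eq:induction}
\mu(k_j)\leq2^{-j}V .
\end{equation}
Where $\partial_eu\geq k_0$, the integrand in Lemma \ref{lm:energy} is at least $1/(8\sqrt\theta)$. This gives \eqref{eq:induction} for $j=0$. If \eqref{eq:induction} holds for $j$, then Chebyshev's inequality, Theorem \ref{th:level} and \eqref{eq:theta} give
\begin{equation*}
\mu(k_{j+1})\leq\frac{8\theta\Vert\rho\Vert_p(2^{-j}V)^{1+\gamma}}{k_{j+1}-k_j}=\frac{8\Vert\rho\Vert_pV^\gamma}{1-2^{-\gamma}}\,2^{-j}V\leq2^{-j-1}V .
\end{equation*}
So \eqref{eq:induction} holds for all $j$, and hence $\mu(1-\theta)=0$. Letting $e$ run through a countable dense set of unit vectors, we conclude that $|Du|\leq1-\theta$ almost everywhere.
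\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{section:proof}

Once the slope is bounded away from $1$, the constraint is inactive and the problem is uniformly elliptic. What remains is the standard difference quotient argument.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\theta$ be the largest number in $(0,\frac14]$ that satisfies \eqref{eq:theta}. It depends only on $n$, $p$, $\Vert\rho\Vert_{\X^*}$ and $\Vert\rho\Vert_p$, and $\Vert Du\Vert_\infty\leq1-\theta$ by Theorem \ref{th:derivative}.

Let $v\in\X$ and $|t|\leq\theta/2$. Then $u+tv$ belongs to $\X$, and its gradient stays in the ball $|\xi|\leq1-\theta/2$, where $F$ is smooth and $|DF(\xi)|\leq C(\theta)|\xi|$. As $Du,Dv\in L^2(\R^n)$, we may differentiate $I_\rho(u+tv)$ under the integral sign at $t=0$. This gives
\begin{equation}\label{eq:weak}
\int_{\R^n}DF(Du)\cdot Dv\dx=\langle\rho,v\rangle\qquad\text{for all }v\in\X,
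\end{equation}
which is the weak form of \eqref{eq:main}. By linearity, \eqref{eq:weak} holds for all compactly supported Lipschitz functions $v$ as well.

Fix a unit vector $e$ and let $z_h=(u_h-u)/h$ as before. For $\varphi\in C_c^1(\R^n)$, we take $v=\varphi(\cdot-he)-\varphi$ in \eqref{eq:weak} and use \eqref{eq:parts}. It follows that the Lipschitz function $z_h$ is a weak solution of
\begin{equation*}
\div(A_hDz_h)=-\div(\bar\rho_h\,e),\qquad A_h:=\int_0^1D^2F\big((1-t)Du+tDu_h\big)\dt .
\end{equation*}
The eigenvalues of $D^2F(\xi)$ are $(1-|\xi|^2)^{-1/2}$ and $(1-|\xi|^2)^{-3/2}$, so $I\leq A_h\leq\theta^{-3/2}I$. Also $|z_h|\leq1$ and $\Vert\bar\rho_h\Vert_p\leq\Vert\rho\Vert_p$. We apply Theorem \ref{th:DGN} to pairs of points at distance less than $1$, and the bound $|z_h|\leq1$ to all other pairs. The result is
\begin{equation*}
[z_h]_\alpha\leq C\big(1+\Vert\rho\Vert_p\big),
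\end{equation*}
where $\alpha\in(0,1)$ and $C$ depend only on $n$, $p$ and $\theta$. Since $z_h\to\partial_eu$ almost everywhere along a sequence $h\to0$, the derivative $\partial_eu$ has a representative obeying the same bound. Taking for $e$ the coordinate vectors and recalling Lemma \ref{lm:sup}, we obtain $u\in C^{1,\alpha}(\R^n)$ with the stated estimate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}\textsc{Bartnik, R. and Simon, L.}, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature.} Commun. Math. Phys. \textbf{87} (1982), 131--152.

\bibitem{BdAP}\textsc{Bonheure, D., d'Avenia, P. and Pomponio, A.}, \emph{On the electrostatic Born--Infeld equation with extended charges.} Commun. Math. Phys. \textbf{346} (2016), 877--906.

\bibitem{BI1}\textsc{Bonheure, D. and Iacopetti, A.}, \emph{On the regularity of the minimizer of the electrostatic Born--Infeld energy.} Arch. Ration. Mech. Anal. \textbf{232} (2019), 697--725.

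\bibitem{BI2}\textsc{Bonheure, D. and Iacopetti, A.}, \emph{A sharp gradient estimate and $W^{2,q}$ regularity for the prescribed mean curvature equation in the Lorentz--Minkowski space.} Arch. Ration. Mech. Anal. \textbf{247} (2023), no. 5; arXiv:2101.08594.

\bibitem{BoIn}\textsc{Born, M. and Infeld, L.}, \emph{Foundations of the new field theory.} Proc. R. Soc. Lond. A \textbf{144} (1934), 425--451.

\bibitem{BIMM}\textsc{Byeon, J., Ikoma, N., Malchiodi, A. and Mari, L.}, \emph{Existence and regularity for prescribed Lorentzian mean curvature hypersurfaces, and the Born--Infeld model.} Ann. PDE \textbf{10} (2024), Paper No. 4.

\bibitem{DM}\textsc{De Filippis, C. and Mingione, G.}, \emph{Light rays of Lorentzian graphs and the Born--Infeld model.} Preprint (2026), arXiv:2609.25449.

\bibitem{DS}\textsc{De Silva, D. and Savin, O.}, \emph{Minimizers of convex functionals arising in random surfaces.} Duke Math. J. \textbf{151} (2010), 487--532.

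\bibitem{GT}\textsc{Gilbarg, D. and Trudinger, N.}, \emph{Elliptic partial differential equations of second order.} Second Edition, Springer, 2001.

\bibitem{H}\textsc{Haarala, A.}, \emph{The electrostatic Born--Infeld equations with integrable charge densities.} Preprint (2020), arXiv:2006.08208.

\bibitem{S1}\textsc{Stampacchia, G.}, \emph{On some regular multiple integral problems in the calculus of variations.} Comm. Pure Appl. Math. \textbf{16} (1963), 383--421.

\bibitem{S2}\textsc{Stampacchia, G.}, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus.} Ann. Inst. Fourier (Grenoble) \textbf{15} (1965), 189--257.

\end{thebibliography}
\end{document}
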